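# The Aharonov–Bohm singularity of the wave trace without a parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eskin and Ralston proved that, for a Schrödinger operator with zero magnetic field in an annular domain, one singularity of the wave trace determines the cosine of the magnetic flux. We give a short proof under the same hypotheses. Rellich's identity and propagation of singularities replace the trace by a sum over zeros of Bessel functions, and Poisson summation evaluates that sum. We also correct a factor of 2 in the stated coefficient.

## §1. Introduction

Let $\Omega\subset\mathbb R^2$ be the complement of a compact, strictly convex obstacle which has smooth boundary and lies in $\{|x|<1\}$. Fix $R\ge 8$, put $\Omega_R=\Omega\cap\{|x|<R\}$ and $\Gamma=\{|x|=R\}$, and consider
$$H=(i\nabla+A(x))^2-V(x)$$
in $\Omega_R$ with Dirichlet conditions. The potentials are real and smooth on $\overline\Omega_R$, and $\operatorname{curl}A=0$. The flux
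$$\alpha=\int_\gamma A\cdot dx$$
is then the same for every curve $\gamma$ that goes once counterclockwise around the obstacle.

That $\alpha$ has observable effects was discovered by Aharonov and Bohm [AB], and Helffer [H] detected it in a lowest eigenvalue. Eskin and Ralston [ER] detected it in the large eigenvalues $\lambda_j$ of $H$. They found the leading singularity of the wave trace
$$T(t)=\sum_j\cos(t\sqrt{\lambda_j})$$
at the perimeter $L=3\sqrt3R$ of the equilateral triangles inscribed in $\Gamma$. They gave two derivations, one by Gaussian beams and one by global Fourier integral operators. Each follows a parametrix through three reflections and the focal points between them, and then integrates it over $\Omega_R$.

The proof below constructs no parametrix. We move the trace to the boundary and compare it there with the trace for a disk with a flux line at its center, where variables separate. The min-max principle removes $V$. The coefficient, including its sign, then comes from stationary phase in one variable with a real phase.

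Several ingredients have been used before. Hezari and Zelditch [HZ] wrote variations of the wave trace as boundary integrals, and Eswarathasan, Polterovich and Toth [EPT] used Rellich's identity [Re] to do this for the trace itself. Both papers then use Fourier integral operators. Passing from quantization conditions to periodic orbits by Poisson summation is the method of Berry and Tabor [BT]. Colin de Verdière, Guillemin and Jerison [CGJ] applied it rigorously to the disk without flux, and §4 follows their scheme. Reimann et al. [RBM] studied the disk with a flux line semiclassically. What is added here is the comparison in §3, which makes a disk calculation sufficient for a general obstacle and general $A$ and $V$.

We write $u\equiv v$ if $\rho\,(u-v)$ has a bounded Fourier transform for every $\rho\in C_0^\infty$ supported sufficiently near $L$. For comparison, the transform of $\rho(t)(t-L)_+^{-3/2}$ grows like $|k|^{1/2}$ when $\rho(L)\neq0$.

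**Theorem:** *The wave trace is smooth in a punctured neighborhood of $L=3\sqrt3R$, and*
$$T(t)\equiv-2^{-3/2}\,3^{1/4}R^{3/2}\cos\alpha\;(t-L)_+^{-3/2}.\tag{1}$$
*In particular the spectrum of $H$ determines $\cos\alpha$.*

**Remark I.1:** This is the main theorem of [ER], with two corrections. First, the operator is printed there with a factor $1/2$, although the calculations use unit propagation speed. Keeping that factor replaces $t$ by $t/\sqrt2$ and $V$ by $2V$. Second, the coefficient is printed with $2^{-5/2}$ in place of $2^{-3/2}$. The calculation in [ER] itself gives $2^{-3/2}$; see Remark 4.1.

**Remark I.2:** As in [ER], we take as known the theorem on propagation of singularities and its corollary, the Poisson relation. Apart from textbook analysis, the only other input is the classical approximation to the zeros of Bessel functions, stated in (11). A parametrix would also give lower order terms in (1), which we do not pursue.

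## §2. Rays and singularities

Let $u_j$ be orthonormal eigenfunctions of $H$, and put
$$E(t,x,y)=\sum_j\cos(t\sqrt{\lambda_j})\,u_j(x)\overline{u_j(y)}.$$
By elliptic estimates each derivative of $u_j$ is bounded by a power of $\lambda_j$ for large $j$. So $E$ is smooth in $(x,y)$, up to the boundary, with values in distributions of $t$. By a *kernel* we always mean a function of this kind. Finite propagation speed gives $E=0$ for $|t|<|x-y|$. We write $N$ for the outer unit normal of $\Omega_R$, and $(r,\theta)$ for polar coordinates.

A *ray* moves with unit speed along straight lines, reflects when it meets $\partial\Omega_R$ transversally, and goes straight on when it is tangent to $\partial\Omega$. Unit speed motion along $\Gamma$ also counts as a ray. When a ray is on $\Gamma$, let $d$ be the distance from the origin to its line of motion. Reflection in $\Gamma$ preserves $d$. We need four facts.

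**i) Propagation** ([MS]; [Hör, Chapter 24]). *Let $U$ be relatively open in $\overline\Omega_R$. Let $w(t,x)$ be smooth in $x\in U$ with values in distributions of $t$, and suppose that $w_{tt}+Hw=0$, with $w=0$ on $U\cap\partial\Omega_R$. Then the wave front set of $w$, including its boundary part, is a union of bicharacteristics over rays, each continued for as long as it stays in $U$.*

We call these the singular rays of $w$. Away from them $w$ is smooth up to the boundary. The boundary wave front set contains the wave front set of the boundary value of $\partial_Nw$. So if $\tau\,dt+\mu\,d\theta$ belongs to $WF(\partial_Nw|_{\mathbb R\times\Gamma})$ at some point, a singular ray with $d=|\mu/\tau|$ passes through that point.

**ii) Geometry.** *Given $\varepsilon>0$, there is a $\delta>0$ such that the following holds for ray segments with length in $I=(L-\delta,L+\delta)$. No such segment has both ends on $\partial\Omega$. If both ends are on $\Gamma$ and at most $\delta$ apart, then $|d-R/2|<\varepsilon$. If the ends coincide on $\Gamma$, the length is $L$.*

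*Proof.* A ray with $d\ge1$ at one visit to $\Gamma$ never meets the obstacle, and its $d$ is constant. Any other ray enters $\{|x|<1\}$ between consecutive visits to $\Gamma$, and by strict convexity it meets $\partial\Omega$ at most once between them. We count lengths as in [ER, Remark I.1]. Cut each such passage at its point on $\partial\Omega$ or, if there is none, at any point with $|x|<1$. The pieces are straight, with lengths between $R-1$ and $R+1$. A segment with both ends on the same boundary component has an even number of pieces. Since $R\ge8$ gives
$$4(R+1)<L<6(R-1),$$
its length is not in $I$ when $\delta$ is small.

There remain the rays with $d=R\cos\varphi\ge1$, where $0\le\varphi<\pi/2$. Their chords have length $2R\sin\varphi$ and subtend the angle $2\varphi$. So a segment of length $t$ with ends on $\Gamma$ sweeps out the angle
$$\Theta=\frac tR\,\frac{\varphi}{\sin\varphi},$$
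and $\varphi=0$ covers motion along $\Gamma$. The function $\varphi/\sin\varphi$ increases strictly from $1$ to $\pi/2$, so $5<\Theta<9$ for $t$ near $L$. If the ends are at most $\delta$ apart, then $\Theta=2\pi+O(\delta)$. This forces $\varphi\to\pi/3$, and hence $d\to R/2$, as $\delta\to0$. If the ends coincide, the number of chords is $\pi/\varphi$. This integer is close to 3, so $\varphi=\pi/3$ and $t=L$. ∎

The Poisson relation ([AM], [GM]; see also Remark 2.1) says that every nonzero singular point of $T$ is a period of a ray. Every ray meets $\Gamma$, so ii) shows that $T$ is smooth on $I\setminus\{L\}$. This is the first assertion of the theorem.

**iii) Restriction to the diagonal.** *Let $Y$ be relatively open in $\partial\Omega_R$ or in $\overline\Omega_R$, let $I$ be an open interval, and let $K$ be a kernel on $\overline Y\times\overline Y$. Suppose that $Kf=\int K(t,x,y)\,df(y)$ is smooth on $I\times Y$ for every finite complex measure $f$ on $\overline Y$. Then $\int\psi(y)K(t,y,y)\,dy$ is smooth on $I$ for every $\psi\in C_0^\infty(Y)$.*

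*Proof.* The map $f\mapsto Kf$ is continuous from the Banach space of measures to distributions. By the closed graph theorem it is continuous into $C^\infty(I\times Y)$. Taking $f=\delta_y$ shows that each $\partial_t^lK(t,y,y)$ is bounded on compact subsets of $I\times Y$. Now integrate in $y$. ∎

**iv) Small changes of frequency.** *Let the $c_j$ be bounded, and let the numbers $k_j>0$ satisfy*
$$\#\{j:|k_j-k|\le1\}=O(1+k),\qquad k\ge0.\tag{2}$$
*If the $k_j'$ are real and both $k_j'-k_j$ and $c_j'-c_j$ are $O(1/k_j)$, then $\sum c_j\cos k_jt\equiv\sum c_j'\cos k_j't$.*

*Proof.* Write $\hat\rho(k)=\int e^{-ikt}\rho(t)\,dt$. By the mean value theorem,
$$|c_j\hat\rho(k\pm k_j)-c_j'\hat\rho(k\pm k_j')|\le C(1+k_j)^{-1}(1+|k\pm k_j|)^{-2}.$$
By (2), the sum of $(1+k_j)^{-1}$ over the $k_j$ in any unit interval is uniformly bounded. So the sum of the right sides is bounded in $k$. ∎

**Remark 2.1:** The Poisson relation is often printed only for the Laplacian, so we recall the standard argument, which allows any $A$ and $V$, in the case needed. Let $t_0\in I\setminus\{L\}$. By ii), no ray of length $t_0$ joins a boundary point to itself. Limits of rays are rays, so each boundary point has a neighborhood $Y$ in $\overline\Omega_R$ such that no ray of length near $t_0$ joins $\overline Y$ to $\overline Y$. By i) and iii), the part of $T=\int E(t,y,y)\,dy$ near the boundary is smooth near $t_0$.

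The rest is a finite sum of terms $\operatorname{tr}E(t)P$, where $P$ is a pseudodifferential operator compactly supported in the interior and microsupported in a small cone. Choose $P'$ of the same kind with $P(1-P')$ smoothing. Then $\operatorname{tr}EP-\operatorname{tr}P'EP$ is smooth. Since $t_0$ is not a period, i) shows that iii) applies to $P'EP$ near $t_0$.

## §3. The reduction to a disk

Until the last paragraph of this section we take $V=0$ and write $\lambda_j=k_j^2$, with $k_j>0$. Put $a=\alpha/2\pi$. On $1\le r\le R$ the field $A-a\nabla\theta$ has no curl and no flux, so it is the gradient of a real function. Extending that function smoothly to $\overline\Omega_R$ and changing gauge, we may assume that $A=a\nabla\theta$ for $r\ge1$.

**Rellich's identity.** For every $x_0\in\mathbb R^2$,
$$2k_j^2=\int_{\partial\Omega_R}(x-x_0)\cdot N\;|\partial_Nu_j|^2\,ds.\tag{3}$$
To check this, put $D=\nabla-iA$, $X=x-x_0$ and
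$$F=2\operatorname{Re}\big((X\cdot Du_j)\overline{Du_j}\big)+\big(k_j^2|u_j|^2-|Du_j|^2\big)X.$$
The field $F$ is gauge invariant, and $A$ is locally a gradient. So $\operatorname{div}F$ can be computed with $A=0$, which gives $2k_j^2|u_j|^2$. On the boundary $F\cdot N=(X\cdot N)|\partial_Nu_j|^2$, and (3) follows from the divergence theorem.

**The disk.** For $m\in\mathbb Z$ and $n\ge1$, let $\nu=|m-a|$ and let $Rk_{mn}$ be the $n$th positive zero of $J_\nu$. The functions
$$u_{mn}=\frac{J_\nu(k_{mn}r)\,e^{im\theta}}{\sqrt\pi\,R\,J_\nu'(Rk_{mn})}$$
form an orthonormal basis of $L^2(\{r<R\})$ [W, Chapter 18]. They vanish on $\Gamma$ and satisfy $Hu_{mn}=k_{mn}^2u_{mn}$ for $r\ge1$. Directly from the formula,
$$2k_{mn}^2=\int_\Gamma R\,|\partial_Nu_{mn}|^2\,ds.\tag{4}$$

The positive zeros of $J_\nu$ exceed $\max(\nu,2)$ [W, Chapter 15]. They are more than 3 apart, by Sturm comparison in the equation $y''+(1+(\frac14-\nu^2)z^{-2})y=0$ for $\sqrt z\,J_\nu(z)$. So only $O(1+k)$ values of $m$ have a $k_{mn}$ in $[k-1,k+1]$, and each has boundedly many. Thus the $k_{mn}$ satisfy (2).

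Define the kernel $E_0$ on $1<|x|,|y|\le R$ in the same way as $E$, using $k_{mn}$ and $u_{mn}$. Then
$$E=E_0\qquad\text{for }|t|<1,\ |x|>1,\ |y|>3.\tag{5}$$
Indeed, let $f\in C_0^\infty(\{3<r<R\})$ and $|t|<1$. The function $\cos(t\sqrt H)f$ vanishes for $r<2$, and we extend it by zero to the disk. By Green's formula its coefficients in the basis $u_{mn}$ satisfy $c''+k_{mn}^2c=0$ and $c'(0)=0$, which gives (5).

Let $B$ and $B_0$ be the boundary values of $\partial_{N_x}\partial_{N_y}E$ on $\partial\Omega_R$ and of $\partial_{N_x}\partial_{N_y}E_0$ on $\Gamma$.

**The comparison.** Fix $0<\varepsilon<1$, and take $\delta$ and $I$ from ii). Let $\chi$ be a real smooth function supported in $|d-R/2|<2\varepsilon$ and equal to 1 for $|d-R/2|\le\varepsilon$. Let $\eta$ be real and smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Put
$$q(\tau,\mu)=\eta(|\tau|)\,\chi\Big(\frac{|\mu-a|}{|\tau|}\Big),\qquad T_0(t)=\sum_{m,n}q(k_{mn},m)\cos k_{mn}t.$$
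We claim that
$$T-T_0\in C^\infty(I).\tag{6}$$

Let $Q=q(D_t,D_\theta)$ be the Fourier multiplier with symbol $q$, acting on tempered distributions on $\mathbb R\times\Gamma$. It is a pseudodifferential operator of order zero, and its convolution kernel decays rapidly, with all derivatives, away from the origin. Hence neither $Q$ nor $1-Q$ enlarges wave front sets. Moreover $Q$ removes the covectors with $|\mu/\tau|\le1$, and $1-Q$ removes those with $\big||\mu/\tau|-R/2\big|<\varepsilon$.

Set $K=B$ on $\partial\Omega\times\partial\Omega$ and $K=B-QB_0$ on $\Gamma\times\Gamma$, with $Q$ acting in $(t,x)$. The operator $Q$ multiplies the $(m,n)$ term of $B_0$ by $q(k_{mn},m)$. So (3), with $x_0=0$, and (4) give
$$-2(T-T_0)''=\int_{\partial\Omega_R}(y\cdot N)\,K(t,y,y)\,ds(y).\tag{7}$$
By iii) and a partition of unity, it is enough to show that $Kf$ is smooth on $I\times Y$ whenever $Y$ is a boundary arc shorter than $\delta$ and $f$ is a finite measure on $\overline Y$.

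Put $w(t,x)=\int\partial_{N_y}E(t,x,y)\,df(y)$. This solves the wave equation with Dirichlet conditions, and its normal derivative is $Bf$. By finite propagation speed and i), each singular ray of $w$ is in $\overline Y$ at $t=0$.

If $Y\subset\partial\Omega$, then by ii) none of these rays is in $Y$ at a time in $I$. So $Kf=Bf$ is smooth on $I\times Y$.

If $Y\subset\Gamma$, write
$$Kf=(1-Q)Bf+Q(Bf-B_0f).\tag{8}$$
By ii), the singular rays of $w$ through $I\times Y$ have $|d-R/2|<\varepsilon$. So the first term is smooth there. For the second, define $w_0$ from $E_0$ as $w$ was defined from $E$. The difference $w-w_0$ satisfies the hypotheses of i) in $U=\{1<r\le R\}$, and by (5) it vanishes for $|t|<1$. A ray with $d>1$ stays in $U$ for all time, so it cannot be a singular ray of $w-w_0$. Hence $|\mu/\tau|\le1$ on $WF(Bf-B_0f)$, and the second term in (8) is smooth too. This proves (6).

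**The electric potential.** We first show that the $k_j$ satisfy (2), by the usual device of a positive test function. Take $x_0$ in the obstacle. By convexity $(x-x_0)\cdot N\le0$ on $\partial\Omega$, so (3) gives
$$2k_j^2\le(R+1)\,\|\partial_Nu_j\|^2_{L^2(\Gamma)}.\tag{9}$$
By (5), $B=B_0$ on $\Gamma\times\Gamma$ for $|t|<1$. Integrating over the diagonal and using (4), we get
$$\sum_j\|\partial_Nu_j\|^2_{L^2(\Gamma)}\cos k_jt=\frac2R\sum_{m,n}k_{mn}^2\cos k_{mn}t,\qquad|t|<1.\tag{10}$$
Choose $\rho\in C_0^\infty(-1,1)$ with $\hat\rho\ge0$ everywhere and $\hat\rho\ge1$ on $[-1,1]$, and test (10) against $\rho(t)e^{-ikt}$. By (9), and since the $k_{mn}$ satisfy (2),
$$\sum_{|k_j-k|\le1}k_j^2\le\frac{R+1}R\sum_{m,n,\pm}k_{mn}^2\,\hat\rho(k\pm k_{mn})=O(k^3),\qquad k\to\infty.$$
This proves (2) for the $k_j$.

Now let $V$ be arbitrary. The min-max principle gives $|\lambda_j-k_j^2|\le\sup|V|$, so $\sqrt{\lambda_j}=k_j+O(1/k_j)$ for large $j$. The finitely many remaining terms of the trace are smooth. Thus iv) and (6) show that $T\equiv T_0$ for every $V$.

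## §4. Calculation of the coefficient

We use Debye's approximation to the zeros of Bessel functions, in the explicit form proved by Sturm comparison in [FLPS, Theorem 1.4]: *if $\nu\ge0$ and $z$ is the $n$th positive zero of $J_\nu$, then*
$$0<\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z-\pi\Big(n-\frac14\Big)<\frac{3z^2+2\nu^2}{24(z^2-\nu^2)^{3/2}}.\tag{11}$$

Introduce coordinates $\kappa>0$ and $0<\varphi<\pi/2$ in the open first quadrant by
$$\xi_1=\kappa R\cos\varphi,\qquad\pi\xi_2=\kappa R(\sin\varphi-\varphi\cos\varphi).$$
These are smooth coordinates because $\pi\xi_2/\xi_1=\tan\varphi-\varphi$ has positive derivative and runs from $0$ to $\infty$. The function $\kappa(\xi)$ is homogeneous of degree one, and differentiation gives
$$\nabla\kappa=\frac{(\varphi,\pi)}{R\sin\varphi},\qquad d\xi=\frac{R^2}\pi\,\kappa\sin^2\varphi\;d\kappa\,d\varphi.\tag{12}$$
Let $g(\xi)=\eta(\kappa)\chi(R\cos\varphi)$, extended by zero to $\mathbb R^2$. It is a symbol of order zero, supported in a cone about $\varphi=\pi/3$.

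For $\nu>0$, let $\xi^*$ be the point with $\kappa=k_{mn}$ and $\xi_1=\nu$. The $(m,n)$ term of $T_0$ is then $g(\xi^*)\cos(t\kappa(\xi^*))$; terms with $\nu=0$ vanish. By (11), $\xi^*$ lies directly above $\xi=(\nu,n-\frac14)$, so $\varphi(\xi^*)>\varphi(\xi)$. If $g$ is nonzero at either point, it follows that $\nu/z=\cos\varphi(\xi^*)$ is bounded away from 1, and (11) gives $\xi^*-\xi=O(1/k_{mn})$. So iv) allows us to replace $\xi^*$ by $\xi$. Separating $m>a$ from $m<a$, we obtain
$$T\equiv\operatorname{Re}(Z_a+Z_{-a}),\qquad Z_a(t)=\sum_{\xi\in\mathbb Z^2-(a,1/4)}g(\xi)\,e^{-it\kappa(\xi)}.\tag{13}$$

After pairing with a test function of $t$, the summand is a Schwartz function of $\xi$. Poisson summation therefore gives, in the sense of distributions,
$$Z_a(t)=\sum_{p\in\mathbb Z^2}e^{2\pi i(p_1a+p_2/4)}\int g(\xi)\,e^{i(2\pi p\cdot\xi-t\kappa(\xi))}\,d\xi.\tag{14}$$
By (12), $L\nabla\kappa=2\pi p^0$ at $\varphi=\pi/3$, where $p^0=(1,3)$. Fix $\varepsilon$ so small that $|t\nabla\kappa-2\pi p^0|\le1$ on the support of $g$ for $t$ near $L$. For $p\neq p^0$, the gradient of the phase in (14) is homogeneous of degree zero and has length at least $|p-p^0|$. Each integration by parts then gains a factor $|p-p^0|^{-1}|\xi|^{-1}$, while each $t$-derivative costs a factor $|\xi|$. Hence the terms with $p\ne p^0$ have a smooth sum near $L$.

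In the coordinates $(\kappa,\varphi)$, the term $p=p^0$ is
$$-ie^{i\alpha}\,\frac{R^2}\pi\int_0^\infty\eta(\kappa)\,\kappa\,e^{-it\kappa}\int_0^{\pi/2}\chi(R\cos\varphi)\sin^2\varphi\;e^{i\kappa\ell(\varphi)}\,d\varphi\,d\kappa,$$
where
$$\ell(\varphi)=6R\sin\varphi+(2\pi-6\varphi)R\cos\varphi,\qquad\ell'(\varphi)=(6\varphi-2\pi)R\sin\varphi.$$
The only critical point is $\varphi=\pi/3$, and there $\ell=\ell''=L$. By stationary phase the inner integral equals
$$\frac34\Big(\frac{2\pi}{\kappa L}\Big)^{1/2}e^{i\pi/4}e^{i\kappa L}+O(\kappa^{-3/2}).$$
The error term contributes the Fourier transform of a bounded function of $\kappa$, and so does replacing $\eta$ by 1 in the main term. Such contributions are $\equiv0$. Thus
$$Z_a(t)\equiv e^{i\alpha}\,\frac{3^{1/4}R^{3/2}}{2\sqrt{2\pi}}\;e^{-i\pi/4}\int_0^\infty\kappa^{1/2}e^{-i(t-L)\kappa}\,d\kappa.\tag{15}$$
Finally, Euler's gamma integral gives
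$$e^{-i\pi/4}\int_0^\infty\kappa^{1/2}e^{-is\kappa}\,d\kappa=e^{-i\pi/4}\,\frac{\sqrt\pi}2\,(0+is)^{-3/2}=\frac{\sqrt\pi}2\big(-s_+^{-3/2}+i\,s_-^{-3/2}\big).$$
The formula for $Z_{-a}$ is (15) with $e^{-i\alpha}$ in place of $e^{i\alpha}$. So (13) yields
$$T(t)\equiv-2\cos\alpha\cdot\frac{3^{1/4}R^{3/2}}{2\sqrt{2\pi}}\cdot\frac{\sqrt\pi}2\,(t-L)_+^{-3/2}=-2^{-3/2}\,3^{1/4}R^{3/2}\cos\alpha\;(t-L)_+^{-3/2}.$$
This is (1), and the theorem is proved. ∎

**Remark 4.1:** Formula (29) of [ER] gives the contribution of one of the two half-wave operators to the trace. It agrees exactly with $\frac12(Z_a+Z_{-a})$ as given by (15). The other half-wave operator contributes the complex conjugate, and the sum of the two is (1). So the calculations agree, and the discrepancy in Remark I.1 arises only in the final evaluation of the constant.
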